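\documentclass[draftclsnofoot,onecolumn,letterpaper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite,amsmath,amssymb,amsthm,braket}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mH}{\mathsf{H}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\hrho}{\hat{\rho}}
\newcommand{\bsig}{\bar{\sigma}}
\newcommand{\tenn}{{\otimes n}}
\DeclareMathOperator{\tr}{Tr}

\begin{document}
\title{Relative-Entropy Quantum Soft Covering via Random Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the one-shot and asymptotic soft covering theorems of He and Pradhan for fully quantum channels under the relative entropy criterion. The code is a uniform mixture of independent random-phase pure states. Its mean error is at most the expectation of one fixed positive operator, whose norm and partial trace are both easy to bound. These three estimates all follow from Jensen's inequality for the operator logarithm, and together they give the smooth min-entropy bound at once. The argument needs no decoupling theorem, Haar integral, R\'enyi duality or entropy continuity bound. It also lowers the smoothing penalty in the one-shot error to $\epsilon\log(1+d)$, where $d$ is the rank of the target state.
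\end{abstract}

\section{Introduction}

In quantum soft covering, one is handed a channel together with one of its output states, and looks for an input of small rank whose output is nearly the same. The classical version goes back to Wyner \cite{wyner} and was developed into the theory of resolvability by Han and Verd\'u \cite{han}; its rate is a mutual information. Ahlswede and Winter \cite{ahlswede} treated classical-quantum (CQ) channels, for which the Holevo information takes over this role. The fully quantum problem is due to Atif, Pradhan and Winter \cite{atif}, who measured the error in trace distance and identified the optimal rate as a minimal coherent information.

Relative entropy is a more demanding measure of error. Hayashi obtained one-shot bounds under this criterion for classical and CQ channels \cite{hayashi06,hayashi15}. For fully quantum channels, He and Pradhan \cite{he} proved a one-shot theorem in terms of the smooth min-entropy and showed that the optimal rate is the same as for trace distance. Like \cite{atif}, they apply a Haar-random unitary to the reference system, measure it, and analyze the outcome by decoupling \cite{dupuis}. Sharper relative-entropy decoupling bounds, in terms of R\'enyi entropies, have since been found by Berta, Cheng and Yao \cite{berta} and by Yamasaki \cite{yamasaki}. These combine Haar averages with logarithmic trace inequalities of the kind introduced in \cite{cheng}.

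Here we prove both covering theorems of \cite{he}, converses included, by a direct argument (Theorems \ref{thm-1shot} and \ref{thm-asym}). Let $\rho_{BR}$ be the joint state of the output and the reference. We mix $M$ random-phase pure inputs and show that the mean error is at most $\tr[\rho_{BR}K]$, where
\begin{equation}\label{K}
    K:=\log\Big(\rho_B\otimes I_R+\frac1M\rho_{BR}\Big)-(\log\rho_B)\otimes I_R .
\end{equation}
The main observation is that $K$ is positive and $\tr_RK\leq\frac{\log e}{M}I_B$. Up to scaling, these are the constraints of the semidefinite program dual to the min-entropy \cite{konig}, so the min-entropy bounds $\tr[\rho_{BR}K]$. Moreover, $\tr[\rho_{BR}K]$ is linear in the state once $K$ is fixed. Smoothing therefore costs only the norm of $K$ times the smoothing parameter.

Several ingredients come from earlier work. Random-phase codewords were used for quantum channel coding by Lloyd \cite{lloyd} and by Horodecki, Lloyd and Winter \cite{hlw}; see \cite{hsw} for a Gaussian version, and \cite{so} for rank reduction by averaging random rank-one matrices. Moving an average inside the logarithm is Hayashi's method \cite{hayashi06,hayashi15}, and its form for positive maps underlies the entropy gain inequality of \cite{buscemi}. The closest precedents are \cite{berta,yamasaki}, where this step is carried out for Haar-random unitaries; our Lemma \ref{lem-mean} is its random-phase analogue. Smoothing through an operator inequality follows Datta and Renner \cite{datta}, and a bounded difference of logarithms is also the tool in \cite{continuity}. Our contribution is the use of Lemma \ref{lem-K} to reach the smooth min-entropy, and the short proof that results. The separate results of \cite{he} on decoupling, error exponents and second-order rates are not treated.

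Section \ref{sec-preli} collects definitions and two standard lemmas. Section \ref{sec-results} states the theorems and compares the proof with earlier ones. The proofs are in Section \ref{sec-cover}.

\section{Preliminaries}\label{sec-preli}

Our notation follows \cite{he}. All Hilbert spaces are finite-dimensional. The states on $\mH$ form the set $\mD(\mH)$, and the positive operators of trace at most one form $\mD_\leq(\mH)$. We write $|\mH|$ for a dimension, $|\rho|$ for a rank, and $Y_+$ for the positive part of a Hermitian operator $Y$. Logarithms are binary, except for $\ln$. Finally, $[x]^+:=\max\{x,0\}$, $\ell(x):=-x\log x$, and $\inf\emptyset:=+\infty$.

\subsection{Useful definitions}

\begin{definition}[Entropy and relative entropy]
For states $\sigma$ and $\rho$, let $H(\sigma):=-\tr[\sigma\log\sigma]$. Let $D(\sigma\|\rho):=\tr[\sigma(\log\sigma-\log\rho)]$ if $\supp(\sigma)\subset\supp(\rho)$, and $D(\sigma\|\rho):=+\infty$ otherwise.
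\end{definition}

\begin{definition}[Coherent information]\label{def-Ic}
Let $\mN$ be a channel (a completely positive trace-preserving map) from $A$ to $B$, and let $\Psi_{AR}$ purify $\rho_A\in\mD(\mH_A)$. Put $\rho_{BR}:=(\mN\otimes\id_R)(\Psi_{AR})$. Then $I_c(\rho_A,\mN):=H(\rho_B)-H(\rho_{BR})$.
\end{definition}

\begin{definition}[Smooth min-entropy]\label{def-Hmin}
The min-entropy of a nonzero $\hrho_{BR}\in\mD_\leq(\mH_B\otimes\mH_R)$ is given by
$$2^{-H_{\min}(R|B)_{\hrho_{BR}}}:=\min\{\tr X_B:\ X_B\geq0,\ \hrho_{BR}\leq X_B\otimes I_R\}.$$
For a state $\rho_{BR}$ and $\epsilon\in(0,1)$, the smooth min-entropy $H^\epsilon_{\min}(R|B)_{\rho_{BR}}$ is the maximum of $H_{\min}(R|B)_{\hrho_{BR}}$ over subnormalized $\hrho_{BR}$ with $P(\hrho_{BR},\rho_{BR})\leq\epsilon$. Here $P(\hrho,\rho):=(1-\|\sqrt{\hrho}\sqrt\rho\|_1^2)^{1/2}$ is the purified distance to the normalized state $\rho$.
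\end{definition}

\subsection{Useful lemmas}

The first lemma is the Fuchs--van de Graaf inequality for subnormalized states.

\begin{lemma}[{\cite[Lem.~6]{tcr}}]\label{lem-fvdg}
If $\rho\in\mD(\mH)$ and $\hrho\in\mD_\leq(\mH)$, then
$$\tr[(\rho-\hrho)_+]=\tfrac12\|\rho-\hrho\|_1+\tfrac12\tr[\rho-\hrho]\leq P(\hrho,\rho).$$
\end{lemma}

The second is the operator Jensen inequality of Davis and Choi \cite{davis,choi}, specialized to the logarithm. The case $\Phi=\id$ says that the logarithm is operator monotone.

\begin{lemma}[Jensen's inequality]\label{lem-jensen}
Let $\Phi$ be a positive linear map between finite direct sums of matrix algebras, with $\Phi(I)=I$. If $Y>0$ and $\Phi(Y)\leq T$, then $\Phi(\log Y)\leq\log T$.
\end{lemma}

The Appendix recalls its short proof.

\section{Main Results}\label{sec-results}

Section \ref{sec-main-cover} sets up the problem and states the results. Section \ref{sec-main-compare} explains which parts of the earlier proofs become unnecessary.

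\subsection{Quantum Soft Covering}\label{sec-main-cover}

Throughout, $\mN$ is a channel from $A$ to $B$ and $\rho_B\in\mD(\mH_B)$ is the target.

\begin{definition}[Exact and approximate inputs]
Let
\begin{align*}
\mS(\rho_B,\mN)&:=\{\rho_A\in\mD(\mH_A):\mN(\rho_A)=\rho_B\},\\
\mS_\delta(\rho_B,\mN)&:=\{\rho'_A\in\mD(\mH_A):D(\mN(\rho'_A)\|\rho_B)\leq\delta\}.
\end{align*}
The states $\rho_{BR}$ and $\rho'_{BR}$ are obtained from $\rho_A$ and $\rho'_A$ as in Definition \ref{def-Ic}.
\end{definition}

\begin{definition}[Covering code]
An $(n,\Theta,\delta)_D$ code is a state $\sigma_{A^n}\in\mD(\mH_A^\tenn)$ of rank $\Theta$ with $D(\mN^\tenn(\sigma_{A^n})\|\rho_B^\tenn)\leq\delta$.
\end{definition}

The following theorem contains \cite[Thm.~25]{he}, whose error bound is \eqref{err-old}. It is proved in Section \ref{sec-1shot}.

\begin{theorem}[One-shot covering]\label{thm-1shot}
Let $\rho_A\in\mS(\rho_B,\mN)$ and $\epsilon,\eta\in(0,1)$. There is a $(1,\Theta,\delta)_D$ code with
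\begin{align}
\log\Theta&\leq\big[-H^\epsilon_{\min}(R|B)_{\rho_{BR}}-\log\eta\big]^+,\label{rate}\\
\delta&\leq2(\log e)\eta+\epsilon\log(1+|\rho_B|).\label{err-new}
\end{align}
In particular, if $\epsilon<\frac1{2e}$, then
\begin{equation}\label{err-old}
\delta\leq2(\log e)\eta+4\epsilon\log(|\mH_A||\mH_B|)+2\ell(2\epsilon).
\end{equation}
Conversely, for any $\delta\geq0$, the rank of a $(1,\Theta,\delta)_D$ code obeys
\begin{equation}\label{converse}
\log\Theta\geq\inf_{\rho'_A\in\mS_\delta(\rho_B,\mN)}\big[-H_{\min}(R|B)_{\rho'_{BR}}\big]^+.
\end{equation}
\end{theorem}

The asymptotic statement is \cite[Thm.~27]{he}. It is proved in Section \ref{sec-asym}.

\begin{definition}[Achievable rate]
A rate $r$ is achievable if, for each $\delta>0$, an $(n,\Theta,\delta)_D$ code with $\frac1n\log\Theta\leq r+\delta$ exists for all large $n$.
\end{definition}

\begin{theorem}[Asymptotic covering]\label{thm-asym}
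$$\inf\{r:r\text{ is achievable}\}=\inf_{\rho_A\in\mS(\rho_B,\mN)}[I_c(\rho_A,\mN)]^+.$$
\end{theorem}

Both achievability claims are instances of one estimate.

\begin{theorem}[Covering from an operator inequality]\label{thm-general}
Let $\rho_A\in\mS(\rho_B,\mN)$, and suppose that
$$\rho_{BR}\leq X_B\otimes I_R+\Delta_{BR},\qquad X_B\geq0,\quad\Delta_{BR}\geq0.$$
For every integer $M\geq1$ there is a state $\sigma_A$ of rank at most $M$ such that
$$D(\mN(\sigma_A)\|\rho_B)\leq\frac{\log e}{M}\tr X_B+\log\Big(1+\frac{|\rho_B|}{M}\Big)\tr\Delta_{BR}.$$
\end{theorem}

\subsection{Comparison with earlier proofs}\label{sec-main-compare}

The one-shot proof in \cite{he} has five steps:
\begin{enumerate}
\item relative entropy is bounded by a collision quantity;
\item that quantity is averaged with the Haar second-moment estimate of \cite{dupuis};
\item R\'enyi duality converts the result to a min-entropy;
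\item a Fannes-type bound for subnormalized operators undoes the smoothing;
\item a code is extracted from a measurement outcome.
\end{enumerate}
Below, Lemma \ref{lem-mean} replaces the first two steps and Lemma \ref{lem-K} replaces the next two. The last step disappears, because every sample is already a normalized state of the right rank. For the asymptotic theorem, two spectral projectors replace the second-order expansion of the smooth max-divergence.

One could instead insert the decoupling bounds of \cite{berta,yamasaki} into the construction of \cite{he}. This gives R\'enyi bounds, which are well suited to error exponents. That route keeps the Haar integral and the extraction step, and adds a trace inequality such as \cite[Thm.~1]{cheng}. A further argument would still be needed to reach the smooth min-entropy statement.

\section{Quantum Soft Covering}\label{sec-cover}

Fix $\rho_A\in\mS(\rho_B,\mN)$, a purification $\Psi_{AR}$, and an integer $M\geq1$. The random code is built as follows.

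\begin{itemize}
\item[1)] Choose an orthonormal basis $\{\ket j\}$ of $\mH_R$ in which $\rho_R$ is diagonal.

\item[2)] Draw independent phases $z_{mj}$, uniform on $\{\pm1,\pm\mathrm i\}$, and put
$$\ket{z_m}:=\sum_jz_{mj}\ket j,\qquad Z:=\frac1M\sum_{m=1}^M\ket{z_m}\bra{z_m}.$$
Then $Z\geq0$, $Z_{jj}=1$ and $\E Z=I_R$. Since $\E z_{mj}=\E z_{mj}^2=0$, the off-diagonal entries satisfy
\begin{equation}\label{moment}
\E\big[\overline{Z_{jk}}\,Z_{uv}\big]=\frac1M\,\delta_{ju}\delta_{kv}\qquad(j\neq k,\ u\neq v).
\end{equation}

\item[3)] Take as the code
$$\sigma_A:=\tr_R[\Psi_{AR}(I_A\otimes Z)]=\frac1M\sum_{m=1}^M\bra{z_m}\Psi_{AR}\ket{z_m}.$$
Each summand is positive of rank one, and $\tr\sigma_A=\tr[\rho_RZ]=1$. So $\sigma_A$ is a state of rank at most $M$. Its output is
\begin{equation}\label{output}
\sigma_B:=\mN(\sigma_A)=\tr_R[\rho_{BR}(I_B\otimes Z)],\qquad\E\sigma_B=\rho_B.
\end{equation}
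\end{itemize}

The state $\rho_{BR}$ is supported on $\supp(\rho_B)\otimes\mH_R$, so $\sigma_B$ is supported on $\supp(\rho_B)$. In the next two lemmas we restrict $\mH_B$ to this support, so that $\rho_B>0$. Put
$$T:=\rho_B\otimes I_R+\frac1M\rho_{BR},$$
so that $K=\log T-(\log\rho_B)\otimes I_R$, as in \eqref{K}.

\begin{lemma}[Mean error]\label{lem-mean}
$\E D(\sigma_B\|\rho_B)\leq\tr[\rho_{BR}K]$.
\end{lemma}

\begin{proof}
For an operator $Y$ on $\mH_B$ that depends on the phases, let $\Phi(Y):=\E[Y\otimes Z]$. This map is positive and unital. Write $\rho_{BR}=\sum_{j,k}\rho_{jk}\otimes\ket j\bra k$. By \eqref{output}, $\sigma_B=\rho_B+\sum_{j\neq k}\overline{Z_{jk}}\,\rho_{jk}$. Hence \eqref{moment} gives
$$\Phi(\sigma_B)=\rho_B\otimes I_R+\frac1M\sum_{j\neq k}\rho_{jk}\otimes\ket j\bra k\leq T,$$
because the missing diagonal blocks $\rho_{jj}$ are positive. For $t>0$,
\begin{align*}
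\E\tr[\sigma_B\log\sigma_B]
&\leq\E\tr[\sigma_B\log(\sigma_B+tI)]\\
&\overset a=\tr\big[\rho_{BR}\,\Phi\big(\log(\sigma_B+tI)\big)\big]
\overset b\leq\tr[\rho_{BR}\log(T+tI)],
\end{align*}
where $(a)$ is \eqref{output} and $(b)$ is Lemma \ref{lem-jensen}. Let $t\to0$ and subtract $\E\tr[\sigma_B\log\rho_B]=\tr[\rho_B\log\rho_B]$.
\end{proof}

\begin{lemma}[Norm and partial trace of $K$]\label{lem-K}
$$0\leq K\leq\log\Big(1+\frac{|\rho_B|}M\Big)I_{BR},\qquad\tr_RK\leq\frac{\log e}{M}I_B.$$
\end{lemma}

\begin{proof}
The positive operator $(\rho_B^{-1/2}\otimes I_R)\rho_{BR}(\rho_B^{-1/2}\otimes I_R)$ has trace $|\rho_B|$, so it is at most $|\rho_B|I_{BR}$. Thus
$$\rho_B\otimes I_R\leq T\leq\Big(1+\frac{|\rho_B|}M\Big)\rho_B\otimes I_R,$$
and taking logarithms proves the first claim.

For the second, let $N:=|\mH_R|$. The positive unital map $\frac1N\tr_R$ sends $T$ to $(1+\frac1{NM})\rho_B$. Lemma \ref{lem-jensen} then gives
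$$\tr_RK\leq N\log\Big(1+\frac1{NM}\Big)I_B\leq\frac{\log e}{M}I_B.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
Extend $K$ by zero to the original space $\mH_B\otimes\mH_R$; both lemmas remain valid. Since $K\geq0$,
$$\E D(\sigma_B\|\rho_B)\leq\tr[\rho_{BR}K]\leq\tr[X_B\tr_RK]+\tr[\Delta_{BR}K].$$
Bound the two terms by Lemma \ref{lem-K}, and choose phases for which the error is at most its mean.
\end{proof}

\subsection{One-shot Covering}\label{sec-1shot}

\begin{proof}[Proof of Theorem \ref{thm-1shot}]
For achievability, take optimal $\hrho_{BR}$ and $X_B$ in Definition \ref{def-Hmin}, and let $\Delta_{BR}:=(\rho_{BR}-\hrho_{BR})_+$. Then
$$\rho_{BR}\leq\hrho_{BR}+\Delta_{BR}\leq X_B\otimes I_R+\Delta_{BR},\qquad\tr X_B=2^{-H^\epsilon_{\min}(R|B)_{\rho_{BR}}},$$
and $\tr\Delta_{BR}\leq\epsilon$ by Lemma \ref{lem-fvdg}. Put $x:=(\tr X_B)/\eta$ and $M:=\max\{1,\lfloor x\rfloor\}$. We have $\log M\leq[\log x]^+$ and $M\geq x/2$, so Theorem \ref{thm-general} yields \eqref{rate} and \eqref{err-new}. The bound \eqref{err-old} follows because $\log(1+|\rho_B|)\leq1+\log|\mH_B|$ and, for $\epsilon<\frac1{2e}$, $\epsilon\leq4\epsilon\log\frac1{2\epsilon}=2\ell(2\epsilon)$.

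For the converse, let $\rho'_A$ be a $(1,\Theta,\delta)_D$ code, so that $\rho'_A\in\mS_\delta(\rho_B,\mN)$. Let $\Pi$ project onto its support. A purification $\Psi'_{AR}$ is a pure state in the range of $\Pi\otimes I_R$, hence $\Psi'_{AR}\leq\Pi\otimes I_R$. Applying the channel gives $\rho'_{BR}\leq\mN(\Pi)\otimes I_R$, with $\tr\mN(\Pi)=\Theta$. Therefore $-H_{\min}(R|B)_{\rho'_{BR}}\leq\log\Theta$. As $\log\Theta\geq0$, this proves \eqref{converse}.
\end{proof}

\subsection{Asymptotic Covering}\label{sec-asym}

What remains is a routine typicality argument and a routine single-letter converse; compare \cite[Thm.~3.5]{atif} for trace distance. We give both in full. They use Hoeffding's inequality \cite{hoeffding} and textbook properties of entropy \cite[Ch.~11]{wilde}.

\begin{proof}[Proof of Theorem \ref{thm-asym}]
For achievability, fix $\rho_A\in\mS(\rho_B,\mN)$ and $\gamma>0$. Write $I_c:=I_c(\rho_A,\mN)$ and $\omega:=\rho_{BR}^\tenn$. Let $\omega_>$ be the part of $\omega$ with eigenvalues above $\lambda:=2^{-n(H(\rho_{BR})-\gamma)}$. Let $\Pi$ be the spectral projector of $\rho_B^\tenn$ for eigenvalues at least $2^{-n(H(\rho_B)+\gamma)}$, and put $Q:=\Pi\otimes I_{R^n}$ and $Q^\perp:=I-Q$. Then
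$$\omega\overset a\leq2Q\omega Q+2Q^\perp\omega Q^\perp
\overset b\leq\underbrace{2\lambda\Pi}_{X}\otimes I_{R^n}+\underbrace{2Q\omega_>Q+2Q^\perp\omega Q^\perp}_{\Delta}.$$
In $(a)$ the difference of the two sides is $(Q-Q^\perp)\omega(Q-Q^\perp)\geq0$, and $(b)$ uses $\omega\leq\lambda I+\omega_>$.

Since $\tr\Pi\leq2^{n(H(\rho_B)+\gamma)}$, we have $\tr X\leq2\cdot2^{n(I_c+2\gamma)}$. Each of $\tr\omega_>$ and $\tr[Q^\perp\omega]$ is the probability that an average of $n$ bounded i.i.d.\ variables, the negative logarithms of the eigenvalues, differs from its mean by more than $\gamma$ in one direction. Hoeffding's inequality gives $\tr\Delta\leq4e^{-cn}$, with $c>0$ independent of $n$.

Apply Theorem \ref{thm-general} to $\mN^\tenn$ with $M=\lceil2^{nr}\rceil$ and $r=[I_c]^++3\gamma$. The resulting code has rate at most $r+\frac1n$ and error at most
$$2(\log e)2^{-n\gamma}+4e^{-cn}\log(1+|\mH_B|^n),$$
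which tends to zero. So $r$ is achievable, and $\gamma$ was arbitrary.

For the converse, let $r$ be achievable and $\delta>0$. Take an $(n,\Theta,\delta)_D$ code $\sigma_{A^n}$ with $\frac1n\log\Theta\leq r+\delta$. Dilate $\mN$ to an isometry from $A$ to $BE$, and let $\sigma_{B^nE^n}$ be the image of the code. Let $\bsig_A$ be the average of the $n$ one-site marginals of $\sigma_{A^n}$, with image $\bsig_{BE}$. Subadditivity and concavity of entropy give $H(\sigma_{B^n})\leq nH(\bsig_B)$ and $H(\sigma_{E^n})\leq nH(\bsig_E)$. Both terms on the right of
$$\delta\geq D(\sigma_{B^n}\|\rho_B^\tenn)=\big(nH(\bsig_B)-H(\sigma_{B^n})\big)+nD(\bsig_B\|\rho_B)$$
are therefore nonnegative, so each is at most $\delta$. It follows that
$$\log\Theta\geq H(\sigma_{A^n})=H(\sigma_{B^nE^n})
\overset a\geq H(\sigma_{B^n})-H(\sigma_{E^n})
\geq nH(\bsig_B)-nH(\bsig_E)-\delta,$$
where $(a)$ is the Araki--Lieb triangle inequality. A purification of $\bsig_A$ gives a pure state on $BER$, so $H(\bsig_B)-H(\bsig_E)=I_c(\bsig_A,\mN)$. Thus, for every $\delta>0$, some state $\bsig_A$ satisfies
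$$[I_c(\bsig_A,\mN)]^+\leq r+2\delta,\qquad D(\mN(\bsig_A)\|\rho_B)\leq\delta.$$
Let $\rho_A$ be a limit point of these states as $\delta\to0$. Pinsker's inequality shows that $\mN(\rho_A)=\rho_B$. Since $I_c(\cdot,\mN)$ is continuous on $\mD(\mH_A)$, we get $[I_c(\rho_A,\mN)]^+\leq r$. In particular, no rate is achievable when $\mS(\rho_B,\mN)$ is empty.
\end{proof}

\section{Conclusion}

A mixture of independent random-phase states attains the one-shot covering bound of He and Pradhan, with a smaller smoothing term, and attains the optimal asymptotic rate. The analysis rests on one operator $K$. Jensen's inequality for the average over phases shows that $K$ controls the error, Jensen's inequality for the partial trace brings in the min-entropy, and monotonicity of the logarithm bounds the cost of smoothing.

\appendix[Proof of Lemma \ref{lem-jensen}]

\begin{proof}
Let $Y=\sum_yyP_y$ be the spectral decomposition. The operators $\Phi(P_y)$ are positive and sum to $I$, so $T\geq\Phi(Y)>0$. We have
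\begin{align*}
0&\leq\sum_yy\,(T^{-1}-y^{-1}I)\,\Phi(P_y)\,(T^{-1}-y^{-1}I)\\
&=T^{-1}\Phi(Y)T^{-1}-2T^{-1}+\Phi(Y^{-1})\leq\Phi(Y^{-1})-T^{-1}.
\end{align*}
The same holds for the pair $(Y+sI,T+sI)$ for every $s\geq0$. Integrating over $s$ and using $\ln x=\int_0^\infty\big(\frac1{1+s}-\frac1{x+s}\big)ds$ gives $\ln T-\Phi(\ln Y)\geq0$.
\end{proof}

\end{document}
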